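\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{note}{{\bf Note}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}
\title{Shallow ReLU$^k$ Network Approximation of Sobolev Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the order with which shallow ReLU$^k$ networks approximate Sobolev classes in $L_p$, $2\le p\le\infty$. For all $d\ge2$, $k\ge1$ and every class $W_q^s$ on the $d$-dimensional ball that embeds compactly in $L_p$, we find the exponent $\alpha$ for which the worst case error with $n$ neurons is $n^{-\alpha+o(1)}$. The weights are unrestricted. The classical order $s/d$ can persist up to $s=d(k+1)$, but it always fails when $q<\min(p,2)$. The approximants are obtained by replacing the kernel in an integral representation by nearby copies with random centers. For $p<2$ we give two-sided estimates, which agree when $q\ge2$.
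\end{abstract}

\maketitle

\section{Introduction}
A shallow neural network is a scattered linear combination of copies of a single kernel,
\begin{equation}\label{network}
g(x)=\sum_{i=1}^n a_i\,\sigma(\omega_i\cdot x-b_i),\qquad \sigma(t)=\max(t,0)^k,
\end{equation}
where the $\omega_i$ are unit vectors in $\R^d$ and $a_i,b_i\in\R$. We denote the set of these functions by $\Sigma_n$. A basic question about such networks, cf. \cite{DHP}, is how well they approximate functions of classical smoothness. With $\Omega$ the unit ball, one asks for the rate of decay of
$$E_n:=\sup_{\|f\|_{W_q^s(\Omega)}\le1}\ \inf_{g\in\Sigma_n}\|f-g\|_{L_p(\Omega)},\qquad s>d\Bigl(\frac1q-\frac1p\Bigr)_+ .$$
The condition on $s$ says that the embedding in $L_p$ is compact, and it is assumed throughout. Under it, $n$-term wavelet approximation has order $s/d$, and the rates for deep ReLU networks are known as well \cite{SiegelDeep}.

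For shallow networks the picture has been incomplete. The order $s/d$ was obtained for $p=q=2$ and $s\le k+\frac{d+1}2$ by DeVore, Oskolkov and Petrushev \cite{DOP,Pet}, and H\"older classes were treated by Bach \cite{Bach} and by Yang and Zhou \cite{YZ}. The most general result known to us is that of Mao, Siegel and Xu \cite{MSX}, which builds on \cite{SX2,SiegelZon}. It gives the order $s/d$, optimal up to logarithms, for
$$p\le q,\qquad q\ge2,\qquad s\le k+\tfrac{d+1}2,$$
and also for $q=2$, $p=\infty$ at the endpoint $s=k+\frac{d+1}2$. Siegel and Xu \cite{SX1} showed that very smooth functions are approximated with order $k+1$, and no better. This leaves open the nonlinear regime $q<p$, the classes with $q<2$, and the orders of smoothness between $k+\frac{d+1}2$ and saturation.

Our goal is to settle these questions for $2\le p\le\infty$. We show that $E_n=n^{-\alpha+o(1)}$, where
\begin{equation}\label{alpha}
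\alpha=\min\left\{k+1,\ \frac{s-(d-1)\gamma}{d},\ \frac{s-d\gamma}{d-1},\ \frac{s-(d-1)\delta}{1+2(d-1)/p},\ \frac{s-d\delta}{\kappa}\right\}
\end{equation}
and
$$\gamma=\Bigl(\frac1q-\frac12\Bigr)_+,\qquad \delta=\Bigl(\frac1q-\frac1p\Bigr)_+,\qquad \kappa=\max\Bigl\{\frac{2d}p-1,\ \frac{d-1}{p-1}\Bigr\}.$$
For $p=\infty$ we have $\kappa=0$, and the last entry of \eqref{alpha} is omitted. Three features of this result stand out:
\begin{itemize}
\item for $q\ge2$, the order $s/d$ holds in the uniform norm on the whole range $d/q<s\le d(k+1)$, so that $k+\frac{d+1}2$ is no barrier;
\item for $q<2$, and for small smoothness when $2\le q<p<\infty$, shallow networks lose a power of $n$ against wavelets;
\item the lower bounds hold for weights of any size, although counting parameters gives nothing beyond $s/d$.
\end{itemize}
We do not identify the factor $n^{o(1)}$. For $p<2$ we find the exact order when $q\ge2$. When $p$ and $q$ are both below $2$, we only enclose it between two exponents whose difference is $O(1/k)$.

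The upper bounds start from the method of Hangelbroek and Schmid \cite{HS}, see also DeVore and Ron \cite{DeRo}. One writes the target as an integral against a Green's function, and exchanges that function for a combination of nearby copies whose coefficients reproduce polynomials. Here $\sigma/k!$ is the Green's function of the $(k+1)$st derivative. We make the exchange at randomly shifted centers, with much more polynomial precision than localization requires. The excess precision removes the mean of the error, so that errors from different directions cancel.

Several other tools are borrowed. The use of the Radon transform follows \cite{Pet,Can,MSX}, and our decomposition into slabs is a form of Cand\`es' ridgelet expansion \cite{Can}. Random and stratified sampling of neurons go back to Maurey and to Makovoz \cite{Mak}, and the point sets of Section \ref{ss_single} are relatives of Owen's scrambled nets \cite{Owen}. That radial functions are difficult for ridge approximation was found by Oskolkov \cite{Osk}. The random projections in Section \ref{ss_stability} resemble those used to compare Wasserstein and sliced Wasserstein distances in \cite{CCO}.

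Section 2 gathers background and reduces the problem to sums of bumps of a single width. In Section 3 we control networks with arbitrary weights, and exhibit sums of bumps that they cannot approximate. Section 4 develops the randomized replacement of the kernel and two approximation schemes based on it. The main results are proved in Section 5, and Section 6 discusses what remains open.

\section{Background}
This section fixes notation and records the standard facts used later.

\subsection{Basic Facts}
Throughout, $d\ge2$ and $k\ge1$ are integers and $r:=k+1$. The unit sphere $\Sph\subset\R^d$ carries the normalized measure $\mathrm{d}\omega$, and $B_\rho$ is the open ball of radius $\rho$ about $0$. We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\Omega}$ for the norms of $L_p(\R^d)$ and $L_p(\Omega)$, and $p'$ for the conjugate exponent.

We fix a small $\eps>0$, take $n$ large, and put $L:=n^\eps$. The frequency parameter $\lambda$ will satisfy $L\le\lambda\le n^A$, where $A$ does not depend on $n$ or $\eps$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\eps$ and the fixed parameters. We write $X\lessapprox Y$ if $X\lesssim L^cY$ with $c$ independent of $\eps$. A quantity is \emph{negligible} if it is, or can be arranged to be, $O(n^{-K})$ for any prescribed $K$.

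Rosenthal's inequality \cite{Ros} states that, for independent centered random variables and $2\le t<\infty$,
\begin{equation}\label{rosenthal}
\E\Bigl|\sum X_i\Bigr|^t\le C_t\Bigl[\Bigl(\sum\E X_i^2\Bigr)^{t/2}+\sum\E|X_i|^t\Bigr].
\end{equation}
Its version for nonnegative variables gives $\E\mathcal N^{t/2}\le C_t[(\E\mathcal N)^{t/2}+\E\mathcal N]$ for a sum $\mathcal N$ of independent indicators. Moment bounds are turned into networks as follows.

\begin{lemma}\label{realize}
Let $g$ be a random network with Lipschitz constant $O(n^c)$ on $\Omega$, for some fixed $c$, and with $\lessapprox n$ neurons in expectation. Suppose that a function $V$ and a number $b$ satisfy
\begin{equation}\label{moments}
\E|g(x)-\E g(x)|^t\le C_t(\log n)^t\bigl(V(x)^{t/2}+b^{t-2}V(x)\bigr)
\end{equation}
for $x\in\Omega$ and all $2\le t<\infty$. Then for $2\le p\le\infty$ some realization has $\lessapprox n$ neurons and satisfies, up to a negligible term,
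$$\|g-\E g\|_{p,\Omega}\lessapprox\|V\|_{p/2,\Omega}^{1/2}+b^{1-2/p}\|V\|_{1,\Omega}^{1/p}.$$
\end{lemma}
\begin{proof}
For $p<\infty$, integrate \eqref{moments} and apply Markov's inequality to the error and to the number of neurons. For $p=\infty$, put $X=g-\E g$. If $\|X\|_{\infty,\Omega}\ge n^{-K}$, then $|X|\ge\frac12\|X\|_{\infty,\Omega}$ on a subset of $\Omega$ of measure $\gtrsim n^{-d(c+K)}$. Hence $\|X\|_{\infty,\Omega}\lesssim n^{-K}+L\|X\|_{t,\Omega}$ for a large fixed $t$. The bound for that $t$ is $\lessapprox\|V\|_{\infty,\Omega}^{1/2}+b$.
\end{proof}

We also need well separated spherical designs \cite{BRV}: for every integer $\ell\ge1$ there are $D\asymp\ell^{d-1}$ points on $\Sph$, at mutual distance $\gtrsim1/\ell$, over which the average of each polynomial of degree at most $\ell$ equals its integral. For $d=2$, equally spaced points will do.

\subsection{Harmonic Analysis and Ridge Functions}
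Let $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dif x$. Fix a real, radial Schwartz function $\psi$ with $\hat\psi$ supported in $\frac12\le|\xi|\le2$ and $\sum_{j\in\Z}\hat\psi(2^j\xi)^2=1$ for $\xi\ne0$. Define the even Schwartz function $h$ on $\R$ by $\hat h(\tau)=c_d|\tau|^{d-1}\hat\psi(\tau e_1)$. For the appropriate constant $c_d$, Fourier inversion in polar coordinates shows that for each smooth even $\chi$ on $\Sph$,
\begin{equation}\label{polar}
\psi_\chi(x):=\int_\Sph\chi(\omega)h(\omega\cdot x)\dif\omega\quad\text{satisfies}\quad\hat\psi_\chi(\xi)=\chi(\xi/|\xi|)\,\hat\psi(\xi).
\end{equation}
In particular $\psi_1=\psi$. To a finite sum $F=\sum_j\psi_{\chi_j}(\lambda(\cdot-x_j))$ we attach the profile $G(\omega,t)=\sum_j\chi_j(\omega)h(t-\lambda\omega\cdot x_j)$. Then
\begin{equation}\label{plancherel}
F(x)=\int_\Sph G(\omega,\lambda\omega\cdot x)\dif\omega,\qquad\int_\Sph\int_\R|G|^2\dif t\dif\omega\asymp\lambda^d\|F\|_2^2 .
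\end{equation}
The second relation is Plancherel's theorem, since the Fourier transform of $G(\omega,\cdot)$ is $c_d|\tau|^{d-1}\lambda^d\hat F(\lambda\tau\omega)$.

\subsection{Smoothness Spaces}
The space $W_q^s(\Omega)$ is the usual Sobolev space, taken in the sense of Slobodeckij for fractional $s$. A function $F$ with spectrum in $\overline{B}_{2\lambda}$ has norm $\lesssim\lambda^s\|F\|_q$ in it. Conversely, each $f$ in its unit ball has a bounded extension to $B^s_{q,\infty}(\R^d)$, and therefore an expansion \cite{FJ}
\begin{equation}\label{frame}
f=f_0+\sum_{\lambda=1,2,4,\dots}\ \sum_{\nu\in\Z^d}c_{\lambda,\nu}\,\psi(\lambda\cdot-\nu),\qquad\|(c_{\lambda,\nu})_\nu\|_{\ell_q}\lesssim\lambda^{d/q-s},
\end{equation}
where every derivative of $f_0$ is bounded independently of $f$.

\begin{definition}
A \emph{block} is a function $F=\sum_{j=1}^Mc_j\psi(\lambda(\cdot-x_j))$, where $1\le M\le\lambda^d$, $|c_j|\le1$, and the $x_j$ are distinct points of $\lambda^{-1}\Z^d\cap B_2$.
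\end{definition}

With $\lambda$ and $M$ we always associate the quantities
\begin{gather*}
\mu:=M\lambda^{-d},\qquad\theta:=\min(1,M/\lambda),\qquad\Lambda:=\theta\lambda^d,\\
T_1:=\Bigl(\frac{\theta M}n\Bigr)^{1/2}=\mu^{1/2}\Bigl(\frac\Lambda n\Bigr)^{1/2},\qquad T_2:=\frac Mn\Bigl(\frac n\lambda\Bigr)^{1/p}.
\end{gather*}
A block satisfies $\|F\|_p\lesssim\mu^{1/p}$. There are about $\lambda^d$ essentially different slabs of width $1/\lambda$, and $\Lambda$ counts those needed to pass through $M$ bumps in every direction. Note that
\begin{equation}\label{T12}
T_1(\lambda/n)^{1/2-1/p}\le T_2,\quad\text{with equality if }M\le\lambda .
\end{equation}

\begin{lemma}\label{reduction}
Let $1\le p,q\le\infty$, $0<a\le r$ and $A=r/(s-d\delta)$. Suppose that, for each small $\eps$, every block can be approximated in $L_p(\Omega)$ by $\lessapprox n$ neurons with error $\lessapprox\lambda^s\mu^{1/q}n^{-a}$. Then $E_n\le n^{-a+o(1)}$.
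\end{lemma}
\begin{proof}
Level $\lambda$ of \eqref{frame} has $L_p(\Omega)$ norm $\lesssim\lambda^{d\delta-s}$, so the levels $\lambda>n^A$ contribute $O(n^{-r})$.

The sum of $f_0$ and the levels $\lambda<L$ has derivatives of order $\ell$ bounded by $O(L^{d+\ell})$. Multiply it by a fixed cutoff equal to $1$ on $\Omega$, and expand in a Fourier series on $[-\pi,\pi]^d$. The frequencies above $L^2$ are negligible. Each of the $\lessapprox1$ remaining plane waves is approximated on $\Omega$, with error $\lessapprox n^{-r}$, by a univariate spline of degree $k$ with $n$ equally spaced knots. Such a spline uses $O(n)$ neurons.

In the other levels, the terms with $|\nu|\ge2\lambda$ are negligible on $\Omega$. Arrange the remaining coefficients by decreasing modulus in groups of sizes $1,2,4,\dots$, splitting any group of more than $\lambda^d$ terms into $O(1)$ parts. In a group of size $M$ the coefficients are $\lesssim M^{-1/q}\lambda^{d/q-s}=\lambda^{-s}\mu^{-1/q}$. This leaves $O(\log^2n)$ multiples of blocks, so $f$ is approximated with error $\lessapprox n^{-a}$ by $\lessapprox n$ neurons. Since $E_n$ is monotone and $\eps$ is arbitrary, the lemma follows.
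\end{proof}

\section{Networks with Arbitrary Weights}
To bound the error from below, we test it against a function that is almost orthogonal to every neuron. This is not enough by itself, because neurons may coalesce and carry arbitrarily large weights. In \ref{ss_stability} we show that this costs only a power of $n$. The test function is built in \ref{ss_hard}.

\subsection{A stability estimate}\label{ss_stability}
\begin{lemma}\label{stability}
Let $H\in C^r(\Sph\times\R)$ vanish for $|b|\ge\frac14$ and satisfy $H(-\omega,-b)=(-1)^rH(\omega,b)$. Then for every network \eqref{network},
$$\Bigl|\sum_{i=1}^na_iH(\omega_i,b_i)\Bigr|\le C(d,k)\,n^{3r+1}\|H\|_{C^r}\|g\|_{1,\Omega}.$$
\end{lemma}
\begin{proof}
Let $\|H\|_{C^r}=1$. After an even partition of unity and a rotation, we may assume that $H$ vanishes unless $\omega$ is within $\frac15$ of $\pm e_d$. Write $x=(y,t)\in\R^{d-1}\times\R$, and put $\pi_yz:=z'\cdot y+z_d$ for $z=(z',z_d)\in\R^d$.

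Since $\sigma(-t)=(-1)^r\sigma(t)+(-t)^k$, we may arrange that each $\omega_i$ has nonnegative last coordinate. This adds a polynomial of degree at most $k$ to the formula for $g$, and leaves the sum in the lemma unchanged. For $\omega_d>0$, set $z=(-\omega',b)/\omega_d$ and $\tilde H(z)=\omega_d^{-k}H(\omega,b)$. After merging equal neurons,
$$g(y,t)=\sum_{z\in Z}c_z\sigma(t-\pi_yz)+g_0(y,t),\qquad\sum_ia_iH(\omega_i,b_i)=\sum_{z\in Z}c_z\tilde H(z),$$
where $\#Z\le n$ and $g_0(y,\cdot)$ is a polynomial of degree at most $k$. The function $\tilde H$ has bounded $C^r$ norm and is supported in $\{|z'|\le\frac14,\ |z_d|\le\frac13\}$. For $|y|<\frac12$ and $\phi\in C_c^r(-\frac34,\frac34)$, integration by parts gives
\begin{equation}\label{slice}
\sum_{z\in Z}c_z\phi(\pi_yz)=\frac{(-1)^r}{k!}\int\phi^{(r)}(t)\,g(y,t)\dif t,
\end{equation}
and the segment of integration lies in $\Omega$. We will write $\tilde H|_Z$ as a sum of functions $\phi\circ\pi_y$.

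{\bf Step 1: the lines.} Fix a set in $\{|y|<\frac12\}$ that is unisolvent for polynomials of degree $k$. Surround its points by small balls $U_j$, so that every selection $y_j\in U_j$ is uniformly unisolvent. If $y$ is uniformly distributed in $U_j$ and $w\ne0$, then $|\pi_yw|<\tau|w|$ has probability $O(\tau)$. By a union bound and Markov's inequality, we can choose $y_j$ so that $\pi_j:=\pi_{y_j}$ satisfies
\begin{equation}\label{goodlines}
|\pi_j(z-w)|\ge c_0n^{-2}|z-w|\quad(z,w\in Z),\qquad\int_{-3/4}^{3/4}|g(y_j,t)|\dif t\lesssim\|g\|_{1,\Omega},
\end{equation}
with a fixed $c_0\in(0,1)$. For $\ell\le k$, the coefficients of the polynomial $y\mapsto(\pi_yz)^\ell$ include nonzero multiples of all monomials of degree $\ell$ in $z$. By Lagrange interpolation, each such monomial is a combination of the $(\pi_jz)^\ell$ with bounded coefficients.

{\bf Step 2: clusters.} For $l\ge0$ let $\rho_l=2^{-l}/(100n)$. Join two points of $Z$ if their distance is at most $\rho_l$, and call the connected components the clusters of level $l$. A cluster $C$ has diameter at most $n\rho_l$, and is more than $\rho_l$ away from $Z\setminus C$. Order $Z$, and let $z_C$ be the first point of $C$.

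Let $Q_C$ be the Taylor polynomial of degree $k$ of $\tilde H$ at $z_C$, minus the one at $z_{C'}$, where $C'\supset C$ is the cluster of the preceding level. At level $0$ nothing is subtracted. Clusters are eventually singletons, so
$$\tilde H=\sum_C\mathbf 1_CQ_C\quad\text{on }Z,\qquad|\partial^\beta Q_C(z_C)|\lesssim(n\rho_l)^{r-|\beta|},$$
the sum running over all levels. A point that is first in its cluster remains so at all later levels. Hence at most $n$ of the $Q_C$ are nonzero. If $Q_C\ne0$, then $C$ lies within $\frac1{100}$ of the support of $\tilde H$, so $\pi_j(C)\subset(-\frac12,\frac12)$.

{\bf Step 3: reproduction.} By Step 1, $Q_C=\sum_jq_j\circ\pi_j$, where the univariate polynomials $q_j$ satisfy $|q_j^{(\ell)}|\lesssim(n\rho_l)^{r-\ell}$ within distance $O(n\rho_l)$ of $\pi_jz_C$. Choose cutoffs $\zeta_j$ equal to $1$ on $\pi_j(C)$ and supported within $c_0n^{-2}\rho_l$ of this set, with $|\zeta_j^{(\ell)}|\lesssim(n^2/\rho_l)^\ell$. By \eqref{goodlines}, $\zeta_j$ vanishes on $\pi_j(Z\setminus C)$. Thus
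$$\mathbf 1_CQ_C=\sum_j(\zeta_jq_j)\circ\pi_j\quad\text{on }Z,\qquad|(\zeta_jq_j)^{(r)}|\lesssim n^{3r}.$$
Apply \eqref{slice} and \eqref{goodlines}, and sum over the nonzero $Q_C$.
\end{proof}

\subsection{Bumps in general position}\label{ss_hard}
Up to $\lambda$ bumps can be placed so that no neuron passes close to many of them. This is the source of the new lower bounds.

\begin{proposition}\label{hard}
Let $\eps_0>0$, $1\le M\le\lambda$ and $\Lambda\ge n^{1+\eps_0}$. For small $\eps$ and large $n$ there is a function $F$ with spectrum in $\overline B_{2\lambda}$ and $\|F\|_q\lessapprox\mu^{1/q}$, $1\le q\le\infty$, such that for every $g\in\Sigma_n$,
$$\|F-g\|_{p,\Omega}\gtrapprox\begin{cases}\mu^{1/p},&1\le p\le2,\\ \min(\mu^{1/p},\,T_1+T_2),&2\le p\le\infty.\end{cases}$$
\end{proposition}
\begin{proof}
{\bf Step 1: the target.} Choose $x_1,\dots,x_M\in B_{1/16}$ so that every slab of width $1/\lambda$ contains $O(\log\lambda)$ of them. Independent uniform points have this property with positive probability. Indeed, it suffices to check $O(\lambda^d)$ slabs of width $3/\lambda$, and each contains $\ell$ or more points with probability at most $C^\ell/\ell!$. It follows that
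\begin{equation}\label{general}
\sum_j|h(t-\lambda\omega\cdot x_j)|\lessapprox1\qquad(\omega\in\Sph,\ t\in\R).
\end{equation}
By averaging, there are signs $c_j$ for which $F=\sum_jc_j\psi(\lambda(\cdot-x_j))$ satisfies $\|F\|_2^2\gtrsim\mu$. Clearly $\|F\|_1\lesssim\mu$, and $\|F\|_\infty\lessapprox1$ by \eqref{general}. So $\|F\|_q\lessapprox\mu^{1/q}$.

{\bf Step 2: the part seen by the network.} Let $g$ be as in \eqref{network}. We may assume $\|F-g\|_{p,\Omega}\le1$, so that $\|g\|_{1,\Omega}\lesssim1$. Put $\eta=L/\lambda$ and $I_j=\{i:|\omega_i\cdot x_j-b_i|\le3\eta\}$. By the choice of the points, $\sum_j\#I_j\lessapprox n$.

Take smooth even functions $\chi_j:\Sph\to[0,1]$, equal to $1$ within distance $\eta$ of $\{\pm\omega_i:i\in I_j\}$ and to $0$ beyond distance $2\eta$, whose derivatives of order $\ell$ are $O(\eta^{-\ell})$. Then $\sum_j\int\chi_j\lessapprox n\lambda^{1-d}$. Define
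$$F_1=\sum_jc_j\psi_{\chi_j}(\lambda(\cdot-x_j)),\qquad F_2=F-F_1 .$$
The profile of $F_1$ is $\lessapprox1$ by \eqref{general}, and its $L_1$ norm is $\lessapprox n\lambda^{1-d}$. Hence \eqref{plancherel} gives
\begin{equation}\label{F1}
\|F_1\|_\infty\lessapprox1,\qquad\|F_1\|_2\lessapprox\lambda^{1-d}(n/\lambda)^{1/2},\qquad\|F_1\|_{1,\Omega}\lessapprox\lambda^{1-d}(n/\lambda).
\end{equation}
The middle bound equals $(\mu n/\Lambda)^{1/2}$. Thus $\|F_1\|_2\le\frac12\|F\|_2$ for small $\eps$ and large $n$.

{\bf Step 3: $\int_\Omega gF_2$ is negligible.} The derivatives of order $\ell$ of $\hat\psi(\xi/\lambda)\chi_j(\xi/|\xi|)$ are $O(L^{-\ell})$. By \eqref{polar} and integration by parts, the $j$th terms of $F$, $F_1$ and $F_2$ have derivatives $\partial^\beta$ bounded by $O(\lambda^{|\beta|}(1+L|x-x_j|)^{-\ell})$, for every $\ell$. Moreover, all moments of $F_2$ vanish.

Multiply $F_2$ by a fixed cutoff that is supported in $B_{1/4}$ and equals $1$ on $B_{1/8}$. Then remove the moments of degree at most $k$, which are negligible, using fixed functions in $C_c^\infty(B_{1/4})$. The result $\Psi\in C_c^\infty(B_{1/4})$ annihilates polynomials of degree $k$, and $\Psi-F_2$ is negligible in each Schwartz seminorm.

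For a Schwartz function $u$ with Radon transform $\mathcal Ru$, let
$$\T u(\omega,b):=\int u(x)\,\sigma(\omega\cdot x-b)\dif x=\int_0^\infty t^k\,\mathcal Ru(\omega,b+t)\dif t .$$
The function $\T\Psi$ has the support and parity required in Lemma \ref{stability}. Since $\mathcal R$ is continuous on the Schwartz space, $\T\Psi-\T F_2$ is negligible in $C^r(\Sph\times[-1,1])$. The Fourier slice theorem and \eqref{polar} give
$$\T F_2(\omega,b)=\lambda^{-d-k}\sum_jc_j\bigl(1-\chi_j(\omega)\bigr)\,h_1\bigl(\lambda(b-\omega\cdot x_j)\bigr),$$
where $h_1=\T\psi(e_1,\cdot)$ is a Schwartz function, because the moments of $\psi$ vanish.

Suppose $(\omega,b)$ is within $\eta$ of $\pm(\omega_i,b_i)$. If $i\in I_j$, the $j$th term is zero. Otherwise the argument of $h_1$ has modulus at least $L$. So $\T\Psi$ and its derivatives up to order $r$ are negligible on these neighborhoods. Multiply $\T\Psi$ by an even cutoff of $C^r$ norm $O(\eta^{-r})$ that is supported in them and equals $1$ at each $\pm(\omega_i,b_i)$. Lemma \ref{stability} now shows that $\int g\Psi=\sum_ia_i\T\Psi(\omega_i,b_i)$ is negligible. Hence so is $\int_\Omega gF_2$.

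{\bf Step 4: conclusion.} Up to negligible terms,
$$\int_\Omega(F-g)F_2=\int_{\R^d}F(F-F_1)\ge\tfrac12\|F\|_2^2\gtrsim\mu .$$
Therefore $\|F-g\|_{p,\Omega}\gtrapprox\mu/(\mu^{1/p'}+\|F_1\|_{p',\Omega})$. For $p\le2$, interpolation between $L_2$ and $L_\infty$ gives $\|F_1\|_{p'}\lessapprox\mu^{1/p'}$. For $p\ge2$, \eqref{F1} and H\"older's inequality give
$$\|F_1\|_{p',\Omega}\lessapprox\lambda^{1-d}\min\bigl\{(n/\lambda)^{1/2},(n/\lambda)^{1/p'}\bigr\}=\frac{\mu}{\max(T_1,T_2)}.\qedhere$$
\end{proof}

\section{Localizing the Kernel at Random Centers}
We turn to the construction of approximants. In \ref{ss_replace} we carry out the exchange of \cite{HS} in one variable. In \ref{ss_slabs} it is applied to a block slab by slab. Blocks with few bumps need more care near the bumps themselves, and are treated in \ref{ss_single}.

\subsection{Replacing the kernel}\label{ss_replace}
Fix a precision $P\ge r+1$. Lagrange interpolation at the nodes $\lfloor b\rfloor,\dots,\lfloor b\rfloor+P$ provides a bounded function $\mathbf a$, supported in $[-1,P]$, such that
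\begin{equation}\label{precision}
\sum_{\xi\in\Z}\mathbf a(\xi-b)\,Q(\xi)=Q(b)\qquad(b\in\R,\ \deg Q\le P).
\end{equation}
These are the stability, support and precision conditions of \cite{HS}. Taking $Q=(\cdot-b)^\ell$ and integrating over $b\in[0,1]$, we see that $\int\mathbf a=1$ and that the moments of $\mathbf a$ of orders $1,\dots,P$ vanish.

\begin{lemma}\label{replace}
Let $\varphi\in C_c^P(-1,1)$ have norm $\|\varphi\|:=\|\varphi\|_{C^P}$, and let $m>0$. There is a random combination $S$ of translates of $\sigma$, with $O(Lm)$ terms in expectation, that is supported in $|t|\le P+2$ and satisfies, pointwise,
\begin{gather*}
|\E S-\varphi|\lesssim L^{-P}\|\varphi\|,\qquad|S-\E S|\lesssim\|\varphi\|\min(m^{-1},m^{-r}),\\
\E|S-\E S|^2\lesssim\|\varphi\|^2\min(m^{-1},m^{-2r}).
\end{gather*}
Its Lipschitz constant is $\lesssim\|\varphi\|\max(1,m^{-1})$. For $m\ge1$, $S=S_v$ always has $O(Lm)$ terms, depends only on a uniform variable $v\in[0,1]$, and is Lipschitz in $v$ with constant $\lesssim\|\varphi\|$.
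\end{lemma}
\begin{proof}
Let $m\ge1$, $\rho=1/(Lm)$ and $\Xi=\rho(\Z+v)$. In the identity
$$\varphi(t)=\frac1{k!}\int\varphi^{(r)}(b)\,\sigma(t-b)\dif b$$
we replace $\sigma(t-b)$ by $\sum_{\xi\in\Xi}\mathbf a((\xi-b)/\rho)\,\sigma(t-\xi)$. This produces
$$S_v(t)=\sum_{\xi\in\Xi}A_\xi\,\sigma(t-\xi),\qquad A_\xi=\frac\rho{k!}\int\varphi^{(r)}(\xi-\rho u)\,\mathbf a(u)\dif u .$$
There are $O(1/\rho)$ nonzero terms. The coefficient $A_\xi$ and its derivative in $\xi$ are $O(\rho\|\varphi\|)$.

If $|t-b|>(P+1)\rho$, then $\sigma(t-\cdot)$ agrees with a single polynomial of degree at most $k$ at $b$ and at the nodes used for $b$. By \eqref{precision}, the exchange is then exact. For the other $t$ it costs $O(\rho^k)$. This proves the claim about the support, and gives $|S_v-\varphi|\lesssim\rho^r\|\varphi\|$. The Lipschitz bounds follow from the formula for $S_v$, since $\sigma$ is locally Lipschitz. Averaging over $v$ gives
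$$\E S(t)=\int\varphi(t-\rho u)\,\mathbf a(u)\dif u=\varphi(t)+O(\rho^P\|\varphi\|).$$

For $m<1$, take $m^{-1}$ times the function constructed for $m=1$ with probability $m$, and $0$ otherwise.
\end{proof}

We take $P$ so large that the bias $L^{-P}$ is negligible. Below, $\zeta\in C_c^\infty(-1,1)$ is a fixed function whose integer translates sum to $1$.

\subsection{Approximating slab by slab}\label{ss_slabs}
\begin{proposition}\label{schemeA}
Let $2\le p\le\infty$ and $\varrho:=\min(1,\Lambda/n)^{r-1/2}$. For every block $F$ there is a network $g$ with $\lessapprox n$ neurons such that
$$\|F-g\|_{p,\Omega}\lessapprox\varrho\,\Bigl[(M/n)^{1/2}\theta^{d/p}+T_1\,(1+\lambda/n)^{1/2-1/p}\Bigr].$$
\end{proposition}
\begin{proof}
Let $G$ be the profile of $F$. Take a well separated design $\omega_1,\dots,\omega_D$ of degree $\ell=\lceil36\lambda\rceil$, so that $D\asymp\lambda^{d-1}$. For $x\in\Omega$, the function $\omega\mapsto h(\lambda\omega\cdot(x-x_j))$ is a superposition of exponentials $e^{i\omega\cdot y}$ with $|y|\le6\lambda$. By Taylor's theorem it is within $O(2^{-\ell})$ of a polynomial of degree $\ell$. Hence, up to a negligible error,
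$$F(x)=\frac1D\sum_{l=1}^DG(\omega_l,\lambda\omega_l\cdot x)\qquad(x\in\Omega).$$
By \eqref{plancherel}, we may rotate the design so that $D^{-1}\sum_l\|G(\omega_l,\cdot)\|^2_{L_2(\R)}\lesssim M$.

For $\iota=(l,\nu)$ with $\nu\in\Z$, put $\varphi_\iota(t)=D^{-1}\zeta(t)G(\omega_l,t+\nu)$. The sum above becomes $\sum_\iota\varphi_\iota(\lambda\omega_l\cdot x-\nu)$. Since $G(\omega_l,\cdot)$ has spectrum in $[-2,2]$, the Sobolev inequality on intervals of length $2$ gives
$$\sum_\iota\|\varphi_\iota\|^2\lesssim M/D .$$
Call $\iota$ active if $|\nu-\lambda\omega_l\cdot x_j|\le L$ for some $j$. The inactive terms have negligible sum. Each direction has $O(\min(LM,\lambda))$ active indices, so there are $\lessapprox\Lambda$ in all.

Apply Lemma \ref{replace} independently to the active $\varphi_\iota$, with
$$m_\iota=\frac{nD\|\varphi_\iota\|^2}M+\frac n\Lambda ,$$
and set $g(x)=\sum_\iota S_\iota(\lambda\omega_l\cdot x-\nu)$. The expected number of neurons is $\lessapprox\sum m_\iota\lessapprox n$. The difference $\E g-F$ is negligible on $\Omega$, and the Lipschitz constant of $g$ is at most a power of $n$. Using both terms in $m_\iota$, we obtain
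\begin{gather*}
\E|S_\iota-\E S_\iota|^2\lesssim\frac{\varrho^2M}{nD},\\
|S_\iota-\E S_\iota|\lesssim\varrho\Bigl(\frac M{nD}\Bigr)^{1/2}\Bigl(1+\frac\Lambda n\Bigr)^{1/2}\lesssim\varrho\,T_1\Bigl(1+\frac\lambda n\Bigr)^{1/2}=:b,
\end{gather*}
where the last step uses $1/D\lesssim\theta$. By \eqref{rosenthal}, the bound \eqref{moments} holds with $V=\varrho^2(M/n)\,u$, where
$$u(x)=D^{-1}\#\{\text{active }(l,\nu):|\lambda\omega_l\cdot x-\nu|\le P+2\}.$$

Clearly $u\lesssim1$. A direction contributes to $u(x)$ only if $|\lambda\omega_l\cdot(x-x_j)|\lesssim L$ for some $j$. By separation, an equatorial zone of width $w\ge1/\lambda$ contains $O(wD)$ directions. So on $\Omega$,
$$u(x)\lessapprox\sum_{j=1}^M(1+\lambda|x-x_j|)^{-1}.$$
Each summand has $L_d(\Omega)$ norm $\lessapprox1/\lambda$, whence $\|u\|_{d,\Omega}\lessapprox\theta$. Consequently $\|u\|_{1,\Omega}\lessapprox\theta$ and $\|u\|_{p/2,\Omega}\lessapprox\theta+\theta^{2d/p}$. Lemma \ref{realize} completes the proof.
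\end{proof}

\subsection{Approximating bump by bump}\label{ss_single}
The first term in Proposition \ref{schemeA} comes from points near the bumps, where many active slabs cross. It can be reduced by correlating the shifts $v$ of neighboring directions. For $\lambda_0\ge1$ define
$$T_3(\lambda_0):=\frac{M}{(\lambda_0n)^{1/2}}\Bigl(\frac{\lambda_0}\lambda\Bigr)^{d/p}\quad\text{if }\lambda_0<\lambda,\qquad T_3(\lambda_0):=0\quad\text{otherwise}.$$

\begin{proposition}\label{schemeB}
Let $2\le p\le\infty$, and let $F$ be a block with $M\le\min(\lambda,n)$. Put $\lambda_0=(n/M)^{1/(d-1)}$. There is a network $g$ with $\lessapprox n$ neurons such that
$$\|F-g\|_{p,\Omega}\lessapprox T_1+T_2+T_3(\lambda_0).$$
\end{proposition}
\begin{proof}
Choose $N=2^I$ with $n/M\le N<2n/M$. We first approximate $\psi$ on all of $\R^d$ by $\lessapprox N$ neurons.

{\bf Step 1: an integral representation.} Apply Lemma \ref{replace} to the functions $\zeta\,h(\cdot+\nu)$, $|\nu|\le L$, with $m=1$ and a common shift $v$. Translating back and adding, we get a function $H(v,t)$ that has $\lessapprox1$ terms and is supported in $|t|\lesssim L$. It is bounded and Lipschitz in both variables with constants $O(1)$, and $\int_0^1H(v,t)\dif v-h(t)$ is uniformly negligible.

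Radial projection of the faces of a cube divides $\Sph$ into $2d$ pieces. Each has a bi-Lipschitz parametrization $\Theta:[0,1]^{d-1}\to\Sph$ with a Lipschitz density $J$. Up to a negligible error, $\psi(x)$ is thus a sum of $2d$ integrals over $[0,1]^{d-1}\times[0,1]$ of functions
$$K_x(y,v)=J(y)\,H(v,\Theta(y)\cdot x).$$
With $R=1+|x|$, the Lipschitz constant of $K_x$ is $O(R)$ in $y$ and $O(1)$ in $v$. We treat one of these integrals.

{\bf Step 2: the sample.} Bisect $[0,1]^{d-1}$ a total of $I$ times, cycling through the coordinates. Choose independent uniform points $y_1,\dots,y_N$, one in each of the smallest cells. A cell containing $2^l$ of these points has diameter $\lesssim2^{l/(d-1)}/\lambda_0\le2^l/\lambda_0$.

We assign nested dyadic intervals to the points, starting from $[0,1]$. After stage $l$, the points in any cell with $2^l$ points will carry the $2^l$ different dyadic intervals of length $2^{-l}$. Before stage $l$, such a cell therefore contains exactly two points carrying each interval of length $2^{1-l}$. An independent fair coin decides which of the two receives the left half, and the other receives the right half. After stage $I$, choose the $v_i$ independently and uniformly in the final intervals.

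Each $v_i$ is uniform on $[0,1]$ and independent of the $y$'s. So
$$Y(x)=\frac1N\sum_iK_x(y_i,v_i)$$
is a network with $\lessapprox N$ neurons, and $\E Y(x)=\iint K_x$.

{\bf Step 3: moments.} Fix $x$ and put $w=\min(1,R/\lambda_0)^{1/2}$. Let $\mathcal N$ count the $i$ for which $K_x(y_i,\cdot)\not\equiv0$. It is a sum of independent indicators, and $\E\mathcal N\lesssim LN/R$. Let $Y_l$ be obtained from $Y(x)$ by replacing $K_x(y_i,v_i)$ with the average of $K_x(y_i,\cdot)$ over the interval of stage $l$.

Given the $y$'s and the earlier stages, $Y_l-Y_{l-1}$ is a sum over the pairs $\{i,i'\}$ of independent terms $\pm(\Delta_i-\Delta_{i'})/N$. Here $\Delta_i$ is half the difference of the averages of $K_x(y_i,\cdot)$ over the two half intervals. At most $\mathcal N$ terms are nonzero, and the two Lipschitz bounds give
$$|\Delta_i-\Delta_{i'}|\lesssim\min(2^{-l},\,2^lR/\lambda_0)\le w .$$
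Likewise, $Y(x)-Y_I$ is conditionally a sum of at most $\mathcal N$ independent centered terms of size $O(N^{-2})$, which is $O(w/N)$. Each of these $I+1$ differences has $t$th moment $\lesssim(w/N)^t\,\E\mathcal N^{t/2}$.

Finally, $Y_0-\E Y(x)$ is a sum of independent centered terms of size $O(w/N)$. Comparing each $y_i$ with an independent copy shows that their variances add up to $O((w/N)^2\E\mathcal N)$. By Rosenthal's inequalities, $Y$ satisfies \eqref{moments} on $\R^d$ with $b=1/N$ and with $V$ equal to
$$V_0(x):=\frac{Lw^2}{NR}=\frac{L}{N\max(1+|x|,\lambda_0)} .$$

{\bf Step 4: summation.} Use independent samples for the $2d$ pieces of each of the $M$ bumps. By \eqref{rosenthal}, the resulting network $g$ satisfies \eqref{moments} with $b=1/N$ and $V(x)=\sum_jV_0(\lambda(x-x_j))$. It has $\lessapprox n$ neurons and Lipschitz constant $O(\lambda M)$, and $\E g-F$ is negligible. We have
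$$\|V\|_{d,\Omega}\lessapprox\frac{M^2}{n\lambda}=T_1^2,\qquad\|V\|_\infty\lessapprox\frac{M^2}{n\lambda_0}.$$
If $p\le2d$ or $\lambda_0\ge\lambda$, then $\|V\|^{1/2}_{p/2,\Omega}\lessapprox T_1$. Otherwise interpolation gives $\|V\|^{1/2}_{p/2,\Omega}\lessapprox T_3(\lambda_0)$. Since $b^{1-2/p}\|V\|_{1,\Omega}^{1/p}\lessapprox T_2$, the result follows from Lemma \ref{realize}.
\end{proof}

\section{Approximation Orders and Main Results}
It remains to find the worst choice of $\lambda$ and $M$. We first recall two known obstructions, cf. \cite{SX1,MSX}, with their short proofs.

\begin{lemma}\label{classical}
For all $1\le p,q\le\infty$, we have $E_n\gtrsim n^{-r}$ and $E_n\gtrsim(n\log n)^{-s/d}$.
\end{lemma}
\begin{proof}
It suffices to take $p=1$. On each line parallel to $e_d$, a network is a piecewise polynomial of degree $k$ with at most $n+1$ pieces. On an interval of length $\rho$, the $L_1$ distance from $t^r$ to such polynomials is a constant times $\rho^{r+1}$. So $f=x_d^r$ has error $\gtrsim n^{-r}$.

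Next, let $\phi\in C_c^\infty((0,1)^d)$ equal $1$ on a smaller cube. Consider the functions $\sum_\nu\pm\phi(\lambda\cdot-\nu)$, with $m\asymp\lambda^d$ terms supported in $\Omega$. They have norm $\lesssim\lambda^s$. If one of them is within a small constant of $g\in\Sigma_n$ in $L_1(\Omega)$, then, by averaging, a translate of $g$ has the prescribed sign at $90\%$ of the points $\nu/\lambda$. If this happens for all choices of signs, then $\Sigma_n$ has at least $e^{cm}$ sign patterns on these points.

On the other hand, $n$ hyperplanes divide the points in $m^{O(n)}$ ways. For each of these, the values of $g$ lie in a linear space of dimension $O(n)$, which has $m^{O(n)}$ sign patterns. This is a contradiction when $m$ is a large multiple of $n\log n$.
\end{proof}

\subsection{Errors in $L_p$, $p\ge2$}
\begin{theorem}\label{main}
Let $d\ge2$, $k\ge1$, $2\le p\le\infty$, $1\le q\le\infty$ and $s>d(1/q-1/p)_+$. Then
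$$E_n=n^{-\alpha+o(1)},$$
with $\alpha$ given by \eqref{alpha}.
\end{theorem}
\begin{proof}
{\bf The lower bound.} After normalizing the function of Proposition \ref{hard}, we have
\begin{equation}\label{lower}
E_n\gtrapprox\lambda^{-s}\mu^{1/p-1/q}
\end{equation}
whenever $M\le\lambda$, $\Lambda\ge n^{1+\eps_0}$ and $\max(T_1,T_2)\ge\mu^{1/p}$.

For $M=\lambda$, the last condition holds if $n\le\lambda^{1+2(d-1)/p}$, and this exponent is at most $d$. For $M=1$ and $p<\infty$, it holds if $n\le\lambda^\kappa$, and $\kappa\le d-1$. In each case take the least integer $\lambda$ for which this power of $\lambda$ exceeds $n^{1+\eps_0}$, and let $\eps$ and then $\eps_0$ tend to $0$. When $q<p$, this shows that the order is at most the fourth and the fifth entry of \eqref{alpha}.

The $L_p(\Omega)$ norm dominates the $L_2(\Omega)$ norm, so the same argument with $p=2$ gives the second and third entries when $q<2$. If $\gamma$ or $\delta$ vanishes, the corresponding entries are at least $s/d$. These cases and the first entry are covered by Lemma \ref{classical}.

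{\bf The upper bound.} Put $W=\lambda^{-s}\mu^{-1/q}$. By Lemma \ref{reduction}, we must approximate each block with an error $e$ satisfying $We\lessapprox n^{-\alpha}$. If $q>p$, replacing $q$ by $p$ does not decrease $W$ or change $\alpha$. So assume $q\le p$, that is, $\delta=1/q-1/p$.

{\bf Case I: $\lambda^d\le n$.} Proposition \ref{schemeA} gives $e\lessapprox(M/n)^{1/2}(\Lambda/n)^{r-1/2}$. In the resulting bound for $We$, the exponent of $M$ is $r-1/q>0$ for $M\le\lambda$, and $1/2-1/q$ for $M\ge\lambda$. The maximum is at $M=\lambda$ or $M=\lambda^d$, and so
$$We\lessapprox\lambda^{(d-1)\gamma-s}(\lambda^d/n)^r .$$
This is a power of $\lambda$. At $\lambda=1$ and at $\lambda=n^{1/d}$ it is at most $n^{-\alpha}$, by the first two entries of \eqref{alpha}.

{\bf Case II: $\lambda^d\ge n$.} Let $\lambda_0=\max\{M,(n/M)^{1/(d-1)}\}$, and note that $\lambda_0^d\ge n$. Use Proposition \ref{schemeA} if $M\ge n^{1/d}$, in which case $\lambda_0=M$, and Proposition \ref{schemeB} otherwise. Together with \eqref{T12} and the option $g=0$, this gives
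\begin{equation}\label{three}
e\lessapprox\min(\mu^{1/p},T_1)+\mathbf 1_{\{\lambda>n\}}\min(\mu^{1/p},T_2)+\min(\mu^{1/p},T_3(\lambda_0)).
\end{equation}

\emph{The first term.} We claim that, for all real $\lambda\ge n^{1/d}$ and $1\le M\le\lambda^d$,
\begin{equation}\label{Phi}
\Phi(\lambda,M):=W\min(\mu^{1/p},T_1)\le n^{-\alpha}.
\end{equation}
If $\Lambda<n$, then $M<\lambda$ and $\Phi=WT_1$ is nondecreasing in $M$. We may therefore assume $\Lambda\ge n$. Put $t=\min(1,2\alpha)$ and $1/p_t=(1-t)/p+t/2$. Bounding the minimum by a geometric mean, we find
$$n^\alpha\Phi\le\lambda^{-s}\mu^{1/p_t-1/q}\Lambda^\alpha .$$
The right side is a power of $M$ on $[1,\lambda]$ and on $[\lambda,\lambda^d]$. At $M=\lambda^d$ it is $\lambda^{d\alpha-s}\le1$. At $M=\lambda$ and $M=1$ it is at most $1$ provided that
$$s\ge d\alpha+(d-1)\Bigl(\frac1q-\frac1{p_t}\Bigr),\qquad s\ge(d-1)\alpha+d\Bigl(\frac1q-\frac1{p_t}\Bigr).$$
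If $t=1$, these follow from the second and third entries of \eqref{alpha}. If $t=2\alpha$, then $1/q-1/p_t=\delta-\alpha(1-2/p)$, and they read
$$s\ge(d-1)\delta+\alpha\bigl(1+2(d-1)/p\bigr),\qquad s\ge d\delta+\alpha(2d/p-1).$$
These follow from the last two entries, together with $s>d\delta$ when $p=\infty$. This proves \eqref{Phi}.

\emph{The second term.} Let $\kappa'=(d-1)/(p-1)\le\kappa$. Since $0\le\delta\le1/p'$,
\begin{align*}
W\min(\mu^{1/p},T_2)&=\lambda^{d\delta-s}M^{-\delta}\min(1,M\lambda^{\kappa'}/n)^{1/p'}\\
&\le\lambda^{d\delta-s}\min(1,\lambda^{\kappa'}/n)^{\delta}.
\end{align*}
On $\lambda\ge n$, the last expression is largest at $\lambda=n$ or where $\lambda^{\kappa'}=n$. In the second case it is at most $n^{-\alpha}$ by the fifth entry of \eqref{alpha}. At $\lambda=n$ we have $T_1=T_2$ for $M\le n$, so it equals $\Phi(n,\max(1,n^{1-\kappa'}))$, and \eqref{Phi} applies.

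\emph{The third term.} It vanishes unless $\lambda>\lambda_0$. In that case
$$W\min(\mu^{1/p},T_3(\lambda_0))=(\lambda_0/\lambda)^{s-d\delta}\,\Phi(\lambda_0,M)\le n^{-\alpha}.$$
Thus \eqref{three} gives $We\lessapprox n^{-\alpha}$.
\end{proof}

We can now say exactly when shallow networks keep pace with wavelets.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, $E_n=n^{-s/d+o(1)}$ holds if and only if
$$q\ge2,\qquad s\le d(k+1),\qquad\Bigl(1-\frac2p\Bigr)s\ge d\Bigl(\frac1q-\frac1p\Bigr).$$
For $p=2$ and for $p=\infty$, the third condition follows from the first.
\end{corollary}
\begin{proof}
The three conditions say, respectively, that the second, first and fourth entries of \eqref{alpha} are at least $s/d$. When they hold, the third entry is $s/(d-1)$. The fifth is then at least $s/d$, because $\kappa\le2d/p$.
\end{proof}

\begin{note}
For ordinary ReLU networks on the disk, with error in $L_2$, the class $W_2^2$ has order $1$ while $W_1^2$ has order $3/4$. Wavelets give order $1$ for both. In the same setting, $W_2^s$ has order $s/2$ up to $s=4$, whereas the range in \cite{Pet,MSX} ends at $s=5/2$.
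\end{note}

\subsection{Errors in $L_p$, $p<2$}
Let $\bar\delta=1/q-1/p$, which may be negative, and define
$$\alpha(\tau):=\min\left\{k+1,\ \frac sd,\ \frac{s-(d-1)\bar\delta}{d+(d-1)\tau},\ \frac{s-d\bar\delta}{d-1+d\tau}\right\}.$$

\begin{theorem}\label{small}
Let $d\ge2$, $k\ge1$, $1\le p<2$, $1\le q\le\infty$ and $s>d(1/q-1/p)_+$. With $\tau=(1/p-1/2)/(k+1)$,
$$n^{-\alpha(0)-o(1)}\le E_n\le n^{-\alpha(\tau)+o(1)}.$$
If $q\ge2$, both exponents equal $\min(k+1,s/d)$.
\end{theorem}
\begin{proof}
By Proposition \ref{hard}, \eqref{lower} now holds whenever $M\le\lambda$ and $\Lambda\ge n^{1+\eps_0}$. The choices $M=\lambda$ and $M=1$, together with Lemma \ref{classical}, give the lower bound.

Let $a=\alpha(\tau)$. For a block, use either $g=0$ or, when $\Lambda\le n$, Proposition \ref{schemeA} in $L_2$. This gives
$$e\lessapprox\min\bigl\{\mu^{1/p},\ \mu^{1/2}(\Lambda/n)^r\bigr\}\le\mu^{1/p-a\tau}(\Lambda/n)^a .$$
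By Lemma \ref{reduction}, we need $\lambda^{-s}\mu^{-\bar\delta-a\tau}\Lambda^a\le1$. It suffices to check $M=\lambda^d$, $\lambda$ and $1$, where this follows from the last three entries of $\alpha(\tau)$.

Finally, let $q\ge2$. Then $\bar\delta+a\tau\le0$ for every $a\le r$, so the last two entries of $\alpha(\tau)$ and of $\alpha(0)$ are at least $\min(r,s/d)$.
\end{proof}

In particular, Theorems \ref{main} and \ref{small} show that the order is strictly smaller than $s/d$ whenever $q<\min(p,2)$.

\section{Concluding Remarks}
The exponent \eqref{alpha} has a simple explanation. A bump of width $1/\lambda$ costs a bounded number of wavelets, but in $L_2$ it costs about $\lambda^{d-1}$ neurons, and up to $\lambda$ bumps in general position share almost none of them. The entries of \eqref{alpha} correspond to a smooth function, to $\lambda^d$ bumps, to $\lambda$ bumps, and to a single bump. The last two configurations each enter twice, once measured in $L_2$ and once in $L_p$.

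The case $p,q<2$ remains open, and arithmetic structure plays a part in it. For an integer $m\ge3$, the function
$$S(t)=\sum_{l\in\Z}(1+lm)^{-r}e^{i(1+lm)t}$$
is a spline of degree $k$ with knots in $2\pi\Z/m$. Let $F$ be a real trigonometric polynomial of degree $\lambda$ with mean zero. Substituting $S(\xi\cdot x)$ for each $e^{i\xi\cdot x}$ in $F$ yields, on $\Omega$, a network with $O(m\lambda^{d+1})$ neurons. It equals $\sum_l(1+lm)^{-r}F((1+lm)x)$, so its error is $O(m^{-r})$ times the periodic $L_p$ norm of $F$, for every $p$. Summing over dyadic levels gives the order $\min(k+1,s/(d+1))$ when $p=q$. For $p=q=1$, $d>2k+3$ and $s\le(d+1)(k+1)$, this exceeds $\alpha(\tau)$. The upper estimate of Theorem \ref{small} is therefore not always sharp, and we do not know whether the order $s/d$ is attained when $p=q<2$.

\end{document}
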